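# Polynomial presheaves are finite: unstable algebras modulo nilpotents and finite Postnikov systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell showed that an unstable algebra is finitely generated over the Steenrod algebra up to nilpotents if and only if its presheaf of points embeds in a linear functor of finite length. He gave intrinsic criteria for Hopf algebras and for algebras of finite transcendence degree. We give two intrinsic criteria valid for every unstable algebra: a polynomiality condition and a chain condition on ideals. We also show that the property passes to all unstable subalgebras. Finally, it holds for the cohomology of every finite Postnikov system of finite type that is nilpotent or has finite fundamental group. Powell had left this open even for two-stage systems.

## 1. Introduction

Fix a prime $p$, let $\mathbb F=\mathbb F_p$, and let $\mathcal A$ be the mod $p$ Steenrod algebra. A *presheaf* is a contravariant functor $X$ from finite-dimensional $\mathbb F$-vector spaces to sets. We write $A^*x$ for the pullback of $x$ along a linear map $A$.

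An unstable algebra $K$ defines a presheaf of profinite sets
$$\mathfrak gK(V)=\operatorname{Hom}_{\mathcal K}(K,H^*(BV;\mathbb F)).$$
The algebra $K$ is *$\mathcal A$-finitely generated up to nilpotents* if some finitely generated unstable subalgebra contains an iterated $p$th power of each homogeneous element. A presheaf is *finite* if it embeds, as a presheaf of sets, in a vector-space-valued functor of finite length. This is much stronger than being *finite-valued*, that is, taking values in finite sets.

### Previous results

Building on Henn–Lannes–Schwartz [HLS], Powell [P, Theorems 1–3] proved the following.

* **(P1)** $K$ is $\mathcal A$-finitely generated up to nilpotents if and only if $\mathfrak gK$ is finite.
* **(P2)** If $K$ has finite transcendence degree, this holds if and only if $\mathfrak gK$ is finite-valued.
* **(P3)** If $K$ is a connected unstable Hopf algebra, it holds if and only if $\mathfrak gK$ is a polynomial functor to finite $p$-groups. Equivalently, $\log|\mathfrak gK(\mathbb F^t)|$ grows polynomially.

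Powell showed that polynomial growth does not imply finiteness for general presheaves. He asked for which two-stage Postnikov systems $Y$ the presheaf $\mathfrak gH^*Y$ is finite. This was known for $H$-spaces. For more general Postnikov systems, the methods of Lannes–Schwartz and Grodal [G] give only growth bounds.

Castellana–Crespo–Scherer [CCS] proved that $\mathcal A$-finite generation passes to unstable Hopf subalgebras. They record an example of Henn showing that it does not pass to arbitrary subalgebras.

Call a presheaf *Noetherian* if its subpresheaves satisfy the descending chain condition. Blatter–Draisma–Rupniewski [BDR] proved:

* **(BDR)** Over a finite field, every vector-space-valued functor of finite length is Noetherian as a functor to sets.

They asked whether the converse holds. They use covariant functors, which is equivalent by duality.

### New results

**Definition.** A presheaf $X$ is *polynomial of degree $\le n$* if, for every $t>n$, elements of $X(\mathbb F^t)$ are determined by their restrictions to the $t$ coordinate hyperplanes.

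By induction on $t$, this says that elements are determined by their restrictions to coordinate subspaces of dimension $\le n$. For group-valued functors it is the usual vanishing of cross-effects.

**Theorem A.** *For a finite-valued presheaf $X$, the following are equivalent.*

1. *$X$ is finite.*
2. *$X$ is polynomial.*
3. *$X$ is a quotient of a finite presheaf.*
4. *$X^8$ is Noetherian.*

**Theorem B.** *For any unstable algebra $K$, the following are equivalent.*

1. *$K$ is $\mathcal A$-finitely generated up to nilpotents.*
2. *$\mathfrak gK$ is finite-valued and polynomial.*
3. *Every unstable subalgebra of $K$ is $\mathcal A$-finitely generated up to nilpotents.*
4. *Every ascending chain of homogeneous $\mathcal A$-stable ideals of $K^{\otimes8}$ has eventually constant radical.*

Thus the polynomiality criterion in (P3) needs no Hopf structure.

**Theorem C.** *Let $Y$ be a connected space with finitely many nonzero homotopy groups.*

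1. *Suppose that $\pi_1Y$ has finitely many conjugacy classes of finite elementary abelian $p$-subgroups. Suppose also that multiplication by $p$ on $\pi_mY$ has finite kernel and cokernel for $m\ge2$. Then the presheaf $V\mapsto[BV,Y]$ is finite.*
2. *Suppose that all $\pi_mY$ are finitely generated, and that $Y$ is nilpotent or $\pi_1Y$ is finite. Then $H^*(Y;\mathbb F)$ is $\mathcal A$-finitely generated up to nilpotents.*

**Theorem D.** *Over any finite field, a presheaf of finite groups that is Noetherian as a presheaf of sets is polynomial. In particular, the converse of (BDR) holds for functors with finite-dimensional values.*

The main step is (2)⇒(1) of Theorem A, where a linear embedding must be built without any group structure. It uses the Hales–Jewett theorem and the Tao–Ziegler inverse theorems. We obtain no explicit bound on the degree of the embedding.

## 2. Profiles and quotients

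We use Kuhn's theorem [K], recalled in [BDR]. For a functor $F$ to finite-dimensional vector spaces, the following are equivalent:

* $F$ has finite length;
* $\dim F(\mathbb F^t)$ is polynomially bounded;
* $F$ is a subquotient of a finite sum of tensor powers of $V\mapsto V^*$.

In particular, the polynomial functions of degree $\le D$ on $V^m$ form a functor $\operatorname{Pol}_D(V^m)$ of finite length.

Let $f$ be a function from a finite-dimensional vector space $G$ to a set. Its *complexity* $\operatorname{cx}f$ is the largest degree of the indicator function of a fibre of $f$, regarded as a polynomial function $G\to\mathbb F$. We use four standard facts.

* Affine substitution does not increase complexity.
* $\operatorname{cx}\Gamma(f_1,\dots,f_r)\le\sum_i\operatorname{cx}f_i$ for any function $\Gamma$.
* For nonzero $\mathbb F$-valued $f$, we have $\deg f\le\operatorname{cx}f\le(p-1)\deg f$.
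* A nonempty fibre of $f$ has density at least $p^{-\operatorname{cx}f}$, by the Reed–Muller distance bound.

The *$d$-profile* of $x\in X(V)$ is the function
$$f_x:\operatorname{Hom}(\mathbb F^d,V)\to X(\mathbb F^d),\qquad A\mapsto A^*x .$$
Call $X$ *$d$-separated* if its elements are determined by their $d$-profiles. We always take $d\ge1$. A polynomial presheaf of degree $\le d$ is $d$-separated.

**Lemma 2.1.** *A finite presheaf is polynomial, and for each $d$ its $d$-profiles have bounded complexity. Conversely, a finite-valued, $d$-separated presheaf whose $d$-profiles have bounded complexity is finite.*

*Proof.* Let $X\subset F$ with $F$ of finite length. By Kuhn's theorem there is an $n$ such that the entries of $F(A)$ are polynomials of degree $\le n$ in the entries of $A$. This bounds the complexity of the $d$-profiles.

For $S\subset[t]=\{1,\dots,t\}$, let $\pi_S\in\operatorname{End}(\mathbb F^t)$ be the coordinate projection. If $t>n$, the degree bound gives $\sum_S(-1)^{|S|}F(\pi_S)=0$. Hence $x\in X(\mathbb F^t)$ is determined by its restrictions to proper coordinate subspaces.

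Conversely, if $D$ bounds the complexities, then $x\mapsto(1_{f_x=c})_c$ embeds $X$ in $\bigoplus_{c\in X(\mathbb F^d)}\operatorname{Pol}_D(V^d)$. ∎

**Lemma 2.2.** *If $\pi:Z\to X$ is surjective and $Z^2$ is Noetherian, then $X$ is $d$-separated for some $d$.*

*Proof.* Let $R_d\subset Z^2$ consist of the pairs whose images in $X$ have the same $d$-profile. These subpresheaves decrease with $d$, and their intersection is $Z\times_XZ$. Hence $R_d=Z\times_XZ$ for some $d$. ∎

**The easier implications of Theorem A.** Lemma 2.1 gives (1)⇒(2). Products of finite presheaves are finite, so (BDR) gives (1)⇒(4). The implication (1)⇒(3) is trivial.

For (3)⇒(1), let $\pi:Z\to X$ be surjective with $Z$ finite. By (BDR) and Lemma 2.2, $X$ is $d$-separated for some $d$. The profiles $f_{\pi z}=\pi\circ f_z$ have bounded complexity, so Lemma 2.1 applies.

It remains to prove (2)⇒(1) and (4)⇒(2).

## 3. A rigidity theorem

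For $h\in G^k$ and $\omega\subset[k]$, put $h_\omega=\sum_{i\in\omega}h_i$.

**Theorem 3.1.** *Let $C$ be a finite set, let $k\ge2$, and let $\Theta:C^{2^k-1}\to C$ be a function. There is a constant $D$, independent of $G$, such that every $f:G\to C$ satisfying*
$$f(x)=\Theta\big((f(x+h_\omega))_{\omega\ne\emptyset}\big)\qquad(x\in G,\ h\in G^k)\tag{1}$$
*has $\operatorname{cx}f\le D$.*

Bhattacharyya and Gopi [BG] used higher-order Fourier analysis to bound the *size* of affine-invariant locally correctable codes. We start from the same tools, but need an exact degree bound.

### 3.1. Analytic input

Write $e(\theta)=\exp(2\pi i\theta)$ and $\Delta_hP(x)=P(x+h)-P(x)$. In this section, a *polynomial of degree $\le j$* is a function $P:G\to\mathbb R/\mathbb Z$ killed by all $(j+1)$-fold differences. It is *normalized* if $P(0)=0$. The Gowers norm of $e(P)$ satisfies
$$\|e(P)\|_{U^j}^{2^j}=\mathbb E_{\ell_1,\dots,\ell_j}\,e(\Delta_{\ell_1}\cdots\Delta_{\ell_j}P).$$
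We use the following results of Tao and Ziegler [TZ, Lemma 1.7, Theorems 1.11 and 1.20]. All constants are independent of $G$.

* **(T1)** If $|u|\le1$ and $\|u\|_{U^{s+1}}\ge\varepsilon$, then $|\mathbb E\,u\,e(-P)|\ge\eta(p,s,\varepsilon)>0$ for some $P$ of degree $\le s$.
* **(T2)** If $\deg P\le j$ and $\|e(P)\|_{U^j}\ge\varepsilon$, then $P$ is a function of $O_{p,j,\varepsilon}(1)$ polynomials of degree $\le j-1$.
* **(T3)** Let $P$ be normalized of degree $\le j$, where $j\ge1$. Then $\deg(pP)\le j-1$. In coordinates, $P=N/p^j\bmod1$, where $N$ is a sum of nonnegative integer-valued functions, each depending on at most $j$ coordinates.

In particular, $P$ in (T3) takes values in $p^{-j}\mathbb Z/\mathbb Z$. Moreover,
$$\operatorname{cx}P=O_{p,j}(1).\tag{2}$$
To see this, write $N$ as a sum of $\{0,1\}$-valued functions $z_a$, each depending on at most $j$ coordinates. By Lucas's theorem, the $i$th base-$p$ digit of $N$ is $\binom N{p^i}\bmod p$. This is the elementary symmetric polynomial of degree $p^i$ in the $z_a$. The first $j$ digits determine $P$, which proves (2).

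We also use the generalized von Neumann inequality (see [BG, §2]). For $q\ge2$ pairwise non-proportional linear forms $L_i$ and functions $|u_i|\le1$,
$$\Big|\mathbb E_{h\in G^k}\prod_{i=1}^q u_i(L_i(h))\Big|\le\min_i\|u_i\|_{U^{q-1}}.\tag{3}$$

### 3.2. Regular systems

We now work with a sequence of spaces $G_\nu$ and suppress the index $\nu$. Limits are taken as $\nu\to\infty$.

A *system of height $s$* is a family $\mathcal P=(P_{j,i})$, with $1\le j\le s$ and $1\le i\le r_j$, of normalized polynomials satisfying $\deg P_{j,i}\le j$. The numbers $r_j$ are independent of $\nu$. A function is *$\mathcal P$-measurable* if, for each $\nu$, it is a function of the $P_{j,i}$. By (2), such functions have bounded complexity.

Let $\mathcal P_{<j}$ consist of the levels below $j$. Call $\mathcal P$ *regular* if:

* **(R1)** each $pP_{j,i}$ is $\mathcal P_{<j}$-measurable;
* **(R2)** $\|e(\sum_i a_iP_{j,i})\|_{U^j}\to0$ for every $j$ and every integer vector $a\not\equiv0\pmod p$.

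The norm in (R2) depends only on $a\bmod p$, by (T3). The next lemma is a variant of the usual regularization of polynomials [GT, TZ].

**Lemma 3.2.** *After passing to a subsequence, the members of any system are measurable with respect to a regular system of the same height.*

*Proof.* Induct on the height $s$; height $0$ is trivial.

Suppose (R2) fails at level $s$ for a vector $a$. By (T2), along a subsequence $\sum_i a_iP_{s,i}$ is a function of a fixed number of normalized polynomials of degree $\le s-1$. Add these to level $s-1$, and delete one $P_{s,i}$ with $p\nmid a_i$. The deleted polynomial remains measurable, since $a_i$ is invertible modulo $p^s$.

After at most $r_s$ such steps, (R2) holds at level $s$. Now add all the remaining $pP_{s,i}$ to level $s-1$ and apply induction to the lower levels. When $s=1$, all added polynomials are zero and are discarded. ∎

**Lemma 3.3.** *Let $\mathcal P$ be regular. For $\omega\subset[k]$, let $u_\omega$ be $\mathcal P$-measurable with $|u_\omega|\le1$. Then*
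$$U(x)=\mathbb E_{h\in G^k}\prod_{\omega\subset[k]}u_\omega(x+h_\omega)$$
*is within $o(1)$ in $L^1$ of a $\mathcal P$-measurable function.*

*Proof.* Induct on the height $s$; height $0$ is trivial. Put $P=(P_{s,i})_i$.

Expand each $u_\omega$ in characters of the fixed finite group in which $\mathcal P$ takes values. There are boundedly many terms, with coefficients of modulus at most $1$. We may therefore assume that $u_\omega=e(a_\omega\cdot P+Q_\omega)$. Here $a_\omega$ is a fixed integer vector and $Q_\omega$ is an integer combination of members of $\mathcal P_{<s}$.

Put $b_S=\sum_{\omega\supset S}a_\omega$ and $\Delta_S=\prod_{i\in S}\Delta_{h_i}$. Then
$$\sum_\omega a_\omega\cdot P(x+h_\omega)=\sum_{|S|\le s}\Delta_S(b_S\cdot P)(x).\tag{4}$$

*Case 1: $b_S\equiv0\pmod p$ whenever $1\le|S|\le s$.* By (R1), these $b_S\cdot P$ are $\mathcal P_{<s}$-measurable. Expanding the differences in (4) gives
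$$U(x)=e(b_\emptyset\cdot P(x))\,\mathbb E_h\prod_\omega u'_\omega(x+h_\omega),$$
where the $u'_\omega$ are $\mathcal P_{<s}$-measurable of modulus $1$. Induction applies.

*Case 2: otherwise.* Choose $S$ maximal under inclusion subject to $1\le|S|\le s$ and $b_S\not\equiv0\pmod p$. We show that $\|U\|_1\to0$.

Write the product defining $U$ as $e(\phi(x,h))$. Choose $w(x)$ of modulus $1$ with $wU=|U|$. Let $L_1,\dots,L_s\subset G^{k+1}$ be the coordinate copies of $G$ for the variables $h_i$ with $i\in S$, followed by $s-|S|$ repetitions of the copy for $x$. The function $w$ is invariant under $L_1$. So $s$ applications of Cauchy–Schwarz give
$$\|U\|_1^{2^s}\le\mathbb E_{x,h}\,\mathbb E_{\ell_i\in L_i}\,e(\Delta_{\ell_1}\cdots\Delta_{\ell_s}\phi(x,h)).\tag{5}$$

This $s$-fold difference kills:

* the terms $Q_\omega(x+h_\omega)$, which have degree $<s$;
* each term of (4) indexed by $T\not\supset S$, which is independent of some $h_i$ with $i\in S$;
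* each term of (4) indexed by $T\supsetneq S$, which has degree $<s$ because $b_T\equiv0\pmod p$.

The term indexed by $S$ contributes $\Delta_{\ell_1}\cdots\Delta_{\ell_s}(b_S\cdot P)$, where the $\ell_i$ are now regarded as elements of $G$. Thus the right side of (5) is $\|e(b_S\cdot P)\|_{U^s}^{2^s}$. It tends to $0$ by (R2). ∎

### 3.3. Proof of Theorem 3.1

Suppose $f=f_\nu$ is a sequence of solutions of (1) with $\operatorname{cx}f\to\infty$. Put $q=2^k-1$ and $\varepsilon=1/(4q|C|^q)$.

*Step 1: approximation in Gowers norm.* There is a system such that the conditional expectations $u_c$ of $1_{f=c}$ on its fibres satisfy
$$\|1_{f=c}-u_c\|_{U^{q-1}}\le\varepsilon\qquad(c\in C).$$
For each $\nu$, start with no polynomials. Whenever an inequality fails, adjoin the normalized polynomial supplied by (T1). This increases $\sum_c\|u_c\|_2^2\le1$ by at least $\eta^2$, so the process stops after boundedly many steps. Pad with zero polynomials to make their number independent of $\nu$.

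By Lemma 3.2, along a subsequence these $u_c$ are measurable with respect to a regular system $\mathcal P$.

*Step 2: approximation with error $o(1)$.* Define
$$U_c(x)=\sum_{\gamma\in\Theta^{-1}(c)}\mathbb E_h\prod_{\omega\ne\emptyset}u_{\gamma_\omega}(x+h_\omega).$$
By (1), the same expression with $1_{f=\gamma_\omega}$ in place of $u_{\gamma_\omega}$ equals $1_{f=c}(x)$. The $q$ forms $h_\omega$ are pairwise non-proportional, and Gowers norms are translation invariant. Replacing one factor at a time and using (3) gives, for every $x$,
$$|U_c(x)-1_{f=c}(x)|\le q|C|^q\varepsilon=\tfrac14 .$$

By Lemma 3.3 there are real $\mathcal P$-measurable functions $U'_c$ with $\|U_c-U'_c\|_1\to0$. Order $C$, and let $g(x)$ be the first $c$ maximizing $U'_c(x)$. Then $g$ is $\mathcal P$-measurable, so $\operatorname{cx}g$ is bounded. Also $g(x)=f(x)$ whenever $|U_c(x)-U'_c(x)|<1/4$ for all $c$. Hence $\Pr[f\ne g]\to0$.

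*Step 3: exactness.* The set of $(x,h)$ at which $g$ violates (1) has density at most $2^k\Pr[f\ne g]$. It is a fibre of a function of complexity at most $2^k\operatorname{cx}g$. It is therefore empty for large $\nu$.

Now take $\nu$ so large that also $q\Pr[f\ne g]<1$, and fix $x$. For $\omega\ne\emptyset$ and random $h$, the point $x+h_\omega$ is uniformly distributed. So for some $h$, the functions $f$ and $g$ agree at all these points. Both satisfy (1), and hence $f(x)=g(x)$.

Thus $f=g$ for large $\nu$, contradicting $\operatorname{cx}f\to\infty$. ∎

## 4. Polynomial presheaves are finite

Let $X$ be finite-valued and polynomial of degree $\le n$, with $n\ge1$. Put $E=\mathbb F^n$. We show that the $n$-profiles satisfy a common equation of the form (1). The argument is modelled on Ramsey-theoretic lower bounds in multiparty communication complexity, which go back to [CFL].

By the Hales–Jewett theorem [HJ], there is a $k\ge2$ such that every colouring of $\{0,\dots,n\}^k$ by the finite set $X^2(E^{n+2})$ has a monochromatic line. Such a line consists of words $w^0,\dots,w^n$ that agree outside a nonempty set $J\subset[k]$, with $w^j$ identically $j$ on $J$.

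For $S\subset[k]$, define $\delta_S:E\to E\oplus E^k$ by $\delta_S(v)=(v;(1_{i\in S}\,v)_i)$.

**Lemma 4.1.** *For every $z\in X^2(E\oplus E^k)$ there is an $S\ne[k]$ with $\delta_S^*z=\delta_{[k]}^*z$.*

*Proof.* For a word $w$, define $\Phi_w:E\oplus E^{n+1}\to E\oplus E^k$ by
$$\Phi_w(v;v_0,\dots,v_n)=(v;v_{w_1},\dots,v_{w_k}).$$
Colour $w$ by $\Phi_w^*z$, and take a monochromatic line, of colour $c$. Let $\Psi$ be obtained from $\Phi_{w^0}$ by setting the components indexed by $J$ to zero.

On the subspace $\{v_j=0\}$ we have $\Psi=\Phi_{w^j}$. Hence $\Psi^*z$ and $c$ agree on each of these $n+1$ subspaces. Every coordinate subspace of dimension $\le n$ lies in one of them. Since $X^2$ is polynomial of degree $\le n$, it follows that $\Psi^*z=\Phi_{w^0}^*z$.

Pulling back along the diagonal $E\to E^{n+2}$ gives the claim, with $S=[k]\setminus J$. ∎

**Proof of Theorem A, (2)⇒(1).** Consider a *configuration*: an element $x\in X(V)$ together with maps $A,H_1,\dots,H_k:E\to V$. Define $B:E\oplus E^k\to V$ by
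$$B(v;v_1,\dots,v_k)=Av+\sum_iH_i(v-v_i).$$
Then $\delta_S^*B^*x=f_x(A+H_{[k]\setminus S})$.

Given two configurations, apply Lemma 4.1 to the pair of resulting elements $B^*x$. It shows that if they give the same values $f_x(A+H_\omega)$ for all $\omega\ne\emptyset$, then they give the same value $f_x(A)$.

So there is a single function $\Theta$, with $C=X(E)$, for which all $n$-profiles satisfy (1). Theorem 3.1 bounds their complexity. Since $X$ is $n$-separated, Lemma 2.1 shows that $X$ is finite. ∎

## 5. Chain conditions

Call an element of $X^2$ *split* if its two components differ. The next lemma holds over any finite field.

**Lemma 5.1.** *Suppose $X$ is $d$-separated but not polynomial, and put $E=\mathbb F^d$. For every $U$ there is a $z_U\in X^2(E\oplus U)$ with the following properties.*

1. *The restriction of $z_U$ to $E$ is split.*
2. *If $B:S\to E\oplus U$ is linear and $B^*z_U$ is split, then $B(S)\cap E\ne0$.*
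3. *If moreover $B^*z_U$ is pulled back from $S/N$, then $\dim B(N)<d$.*

*Proof.* For arbitrarily large $t$, there is a split $z\in X^2(\mathbb F^t)$ that is split on no coordinate hyperplane. Choose $A:E\to\mathbb F^t$ with $A^*z$ split. If $t$ is large enough, some $\ell\in E^*$ occurs at least $|U^*|$ times among the coordinates of $A$.

Extend $A$ to $\tilde A:E\oplus U\to\mathbb F^t$ as follows. Replace $|U^*|$ of these occurrences by the forms $\ell(v)-\lambda(u)$, one for each $\lambda\in U^*$. Keep the other coordinates independent of $u$. Put $z_U=\tilde A^*z$. Then (1) holds.

If $B(S)\cap E=0$, then $B(S)$ projects injectively to $U$. So $\ell(v)=\lambda(u)$ on $B(S)$ for some $\lambda$. Thus $\tilde AB$ lands in a coordinate hyperplane, which proves (2).

For (3), suppose $\dim B(N)\ge d$. Two subspaces of equal dimension have a common complement. Hence $B(N)$ has a complement $S'$ in $B(S)$ with $S'\cap E=0$. Choose a linear map $\sigma:S\to N$ such that $B(1-\sigma)$ lands in $S'$. Since $1-\sigma$ induces the identity on $S/N$, the element $(B(1-\sigma))^*z_U=B^*z_U$ is split. This contradicts (2). ∎

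To show that a presheaf is not Noetherian, it suffices to find elements $\zeta_1,\zeta_2,\dots$ such that $\zeta_i$ is not a pullback of $\zeta_j$ for $i<j$. The subpresheaves generated by the tails of this sequence then decrease strictly.

**Proof of Theorem A, (4)⇒(2).** Since $X^2$ embeds in $X^8$, Lemma 2.2 shows that $X$ is $d$-separated for some $d$. Suppose that $X$ is not polynomial. We use the classical Gelfand–Ponomarev encoding of an operator by four subspaces.

Choose distinct monic irreducibles $q_i\in\mathbb F[T]$, and put $L_i=(\mathbb F[T]/(q_i))^{10d}$. Define four maps $L_i^2\to L_i$ by
$$\alpha_1(u,v)=u,\quad\alpha_2(u,v)=v,\quad\alpha_3(u,v)=u-v,\quad\alpha_4(u,v)=Tu-v.$$
Let $\zeta_i\in X^8(E\oplus L_i^2)$ consist of the four pairs $(1_E\oplus\alpha_a)^*z_{L_i}$. The $a$th pair is split and is pulled back from the quotient by $\ker\alpha_a$.

Suppose $\varphi^*\zeta_j=\zeta_i$ with $i\ne j$. Then $\zeta_i$ is pulled back from the quotient by $\ker\varphi$. Apply Lemma 5.1(3) to the jointly injective maps $1_E\oplus\alpha_1$ and $1_E\oplus\alpha_2$. This gives $\dim\ker\varphi<2d$.

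Write the component $L_i^2\to L_j^2$ of $\varphi$ as a block matrix $(M_{ab})$. Apply Lemma 5.1(3) with $B=(1_E\oplus\alpha_a)\varphi$ and $N=\ker\alpha_a$. It shows that each of
$$M_{12},\quad M_{21},\quad M_{11}+M_{12}-M_{21}-M_{22},\quad TM_{11}+TM_{12}T-M_{21}-M_{22}T$$
has rank $<d$. Hence $R=TM_{11}-M_{11}T$ has rank $<6d$.

The subspace $L'=\bigcap_{0\le b<\deg q_i}\ker(RT^b)$ is an $\mathbb F[T]$-submodule of $L_i$ of codimension at most $6d\deg q_i$. On $L'$ the map $M_{11}$ is $\mathbb F[T]$-linear. It is therefore zero there, since $q_i\ne q_j$.

So $\varphi$ maps $0\oplus L'\oplus0$ into $E\oplus0\oplus\operatorname{im}M_{21}$, which has dimension $<2d$. Thus $\dim L'<4d$, and $\dim L_i<10d\deg q_i$. This is a contradiction.

Hence $X^8$ is not Noetherian. This completes the proof of Theorem A. ∎

**Remark.** The exponent $8$ in Theorem A cannot be lowered to $3$. Let $\operatorname{Gr}(V)$ be the set of subspaces of $V$, with pullback given by inverse image. It is not polynomial, since $0$ and $\langle(1,\dots,1)\rangle$ agree on every coordinate hyperplane. But there are only finitely many indecomposable triples of subspaces, so $\operatorname{Gr}^3$ is Noetherian by Dickson's lemma. We do not determine the optimal exponent.

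**Proof of Theorem D.** Let the field have $q$ elements. The subpresheaves of elements with trivial $d$-profile decrease to the trivial subpresheaf. They stabilize, so $X$ is $d$-separated for some $d$. Suppose $X$ is not polynomial.

Take the quotient of the two components of $z_U$ in Lemma 5.1. For every $d$-dimensional subspace $E'\subset V$, this yields an element $g_{E'}\in X(V)$. It is nontrivial on $E'$, and pulls back trivially along every map whose image meets $E'$ in $0$.

Inductively choose spaces $V_i$ and families $\mathcal E_i$ of more than $dq^d\dim V_i$ subspaces of dimension $d$. We require that any $\gamma_i$ or fewer members be independent, where $\gamma_i\ge d+3$ and $\gamma_i>\dim V_{i'}$ for all $i'<i$.

Such families exist. A greedy choice gives at least $q^{N/\gamma_i-1}$ vectors in $\mathbb F_q^N$, any $\gamma_i$ of which are independent. Take $N$ large and tensor their spans with $\mathbb F_q^d$.

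Put $g_i=\prod_{E'\in\mathcal E_i}g_{E'}$, in any order. Then $g_i$ is nontrivial on each member of $\mathcal E_i$. It pulls back trivially along maps whose image meets every member in $0$.

Suppose $\varphi^*g_j=g_i$ with $i<j$. For each $E'\in\mathcal E_i$, the image $\varphi(E')$ contains a nonzero vector of a member of $\mathcal E_j$. By independence, $\varphi(V_i)$ contains at most $q^d\dim V_i$ such vectors. Hence there are nonzero vectors $v_0,\dots,v_d$, in distinct members of $\mathcal E_i$, with the same image.

Take another member $E'$, with inclusion $\iota$, and an isomorphism
$$\psi:E'\to\langle v_1-v_0,\dots,v_d-v_0\rangle\subset\ker\varphi .$$
Since $\gamma_i\ge d+3$, the image of $\iota+\psi$ meets every member of $\mathcal E_i$ in $0$. But $\varphi(\iota+\psi)=\varphi\iota$, so $\iota^*g_i=(\iota+\psi)^*g_i=1$. This is a contradiction, and so $X$ is not Noetherian.

Finally, a polynomial presheaf of finite-dimensional vector spaces has polynomially bounded dimension. It has finite length by Kuhn's theorem, which holds over every finite field. ∎

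## 6. Proof of Theorem B

We recall the standard dictionary from [HLS] and [S]. For an unstable module $M$, put $fM(V)=(T_VM)^0$, where $T_V$ is Lannes's functor. The dual of $fM(V)$ is $\operatorname{Hom}_{\mathcal U}(M,H^*BV)$.

The functor $f$ is exact and kills precisely the nilpotent modules. It identifies $\mathcal U/\mathcal Nil$ with the category of analytic functors, which is closed under subfunctors. For an unstable algebra $R$, the space $fR(V)$ is the algebra of continuous functions $\mathfrak gR(V)\to\mathbb F$, with points of $\mathfrak gR(V)$ acting by evaluation. Also, $\mathfrak g$ takes tensor products to products.

Two consequences follow.

**(a)** The kernel of $R\to R'$ consists of nilpotents if and only if $\mathfrak gR'\to\mathfrak gR$ is surjective. Both conditions say that $fR\to fR'$ is injective. In particular, $\mathcal A$-stable ideals $I\subset J$ have the same radical if and only if $\mathfrak g(R/I)=\mathfrak g(R/J)$.

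**(b)** Every closed subpresheaf $Z\subset\mathfrak gR$ equals $\mathfrak g(R/I_Z)$, where $I_Z=\bigcap_{z\in Z}\ker z$. Indeed, the functions vanishing on $Z$ form a subfunctor of $fR$. This subfunctor is $fM$ for some submodule $M\subset R$, and a point of $\mathfrak gR$ kills $M$ exactly when it lies in $Z$.

Put $X=\mathfrak gK$. By (P1) and Theorem A, conditions (1) and (2) of Theorem B are equivalent.

If $L\subset K$, then $\mathfrak gL$ is a quotient of $X$ by (a). So Theorem A and (P1) give (1)⇒(3). The converse is trivial. Theorem A, (P1) and (a) also give (1)⇒(4).

Assume (4). By (a) and (b), the closed subpresheaves of $X^8$ satisfy the descending chain condition. Using the diagonal, so do those of $X$.

Fix $x\in X(V)$. Each clopen neighbourhood $N$ of $x$ generates a closed subpresheaf $\langle N\rangle$. Since each $\operatorname{Hom}(W,V)$ is finite, the intersection of these subpresheaves is the finite-valued presheaf $\langle x\rangle$. The chain condition gives $\langle N\rangle=\langle x\rangle$ for some $N$, so this $N$ is finite.

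By compactness, $X(V)$ is finite. All subpresheaves of $X^8$ are therefore closed, and Theorem A and (P1) give (1). ∎

## 7. Finite Postnikov systems

We shall represent all maps $BV\to Y$ by simplicial maps of uniformly bounded complexity. The representatives need not be natural in $V$, because finiteness passes to quotients.

Call a family of functions from vector spaces to a fixed set *tame* if all their values lie in one finite subset and their complexities are bounded. Tameness is preserved by affine substitutions and by pointwise operations on finitely many families. All cochains below are normalized.

**Proposition 7.1.** *Let $Q$ be a finite elementary abelian $p$-group. Let $M$ be a $\mathbb ZQ$-module on which multiplication by $p$ has finite kernel and cokernel. Let $\rho_i:V_i\to Q$ be any family of linear surjections, and let $m\ge1$.*

*If $b_i\in C^m(V_i;M)$ and the family $(\delta b_i)$ is tame, then $b_i=b'_i+\delta a_i$ with $(b'_i)$ tame.*

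*Proof.* Tame families form a subcomplex of $\prod_iC^*(V_i;M)$. Let $\mathcal D(M)$ be the quotient complex. We must show that $H^m\mathcal D(M)=0$.

The functor $\mathcal D$ is exact in $M$, since tame families lift along a surjection by means of a set-theoretic section preserving $0$.

*Step 1: multiplication by $p$ is bijective on $H^*\mathcal D(M)$.*

First take $M=\mathbb F$, so that tame means bounded degree. Choose coordinates on $V$. Write each cochain as a polynomial with all exponents $<p$, and call the total degree of a monomial its *weight*. The differential preserves weight, since for $a<p$ the expansion of $(x+y)^a$ needs no reduction. Cup products add weights.

The algebra $H^*(V;\mathbb F)$ is generated by the coordinates and their Bocksteins. The coordinates have weight $1$. Up to sign, the Bocksteins are represented by the cocycles
$$\sum_{j=1}^{p-1}\frac1p\binom pj x^jy^{p-j},$$
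which have weight $p$. So $H^m(V;\mathbb F)$ lies in weights $\le pm$.

If $\deg\delta b\le D$, the part of $b$ of weight $>\max(D,pm)$ is a cocycle, and hence a coboundary. Thus $\mathcal D(\mathbb F)$ is acyclic.

A $\mathbb ZQ$-module of $p$-power order has a filtration with trivial quotients $\mathbb F$. By exactness, $\mathcal D$ is acyclic on all such modules. Applying this to the kernel and cokernel of $p:M\to M$ proves Step 1.

*Step 2: a power of $p$ kills $H^m\mathcal D(M)$.*

Choose splittings $V_i=Q\times W_i$. Using the normalized bar resolution, put
$$C_*(W)=\mathbb ZQ\otimes_{\mathbb Z[Q\times W]}\operatorname{Bar}_*(Q\times W).$$
This is a complex of functors from vector spaces to $\mathbb ZQ$-modules, and $\operatorname{Hom}_{\mathbb ZQ}(C_*(W),M)=C^*(Q\times W;M)$. Its homology is $H_*(W;\mathbb Z)$, which is killed by $p$ in positive degrees.

Each functor $C_m$ is projective. Indeed, it is a natural summand of its unnormalized version, which is a finite sum of copies of $\mathbb ZQ[\operatorname{Hom}(\mathbb F^m,-)]$.

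We construct natural maps $s_m:C_m\to C_{m+1}$ such that $\partial s_m\partial=e_m\partial$ on $C_{m+1}$, where $e_m=p^m|Q|$. Start with
$$s_0(1)=-\sum_{g\in Q}[(g,0)].$$
Then $\partial s_0$ is multiplication by $|Q|-\sum_g g$. The element $\sum_g g$ kills the image of $\partial:C_1\to C_0$, as required.

Given $s_{m-1}$, the map $e_{m-1}-s_{m-1}\partial$ sends $C_m$ into the cycles. So $p$ times this map lands in the boundaries. By projectivity there is an $s_m$ with
$$e_m\cdot\mathrm{id}=\partial s_m+p\,s_{m-1}\partial\quad\text{on }C_m.\tag{6}$$
This implies $\partial s_m\partial=e_m\partial$, completing the construction.

Precomposition with $s_m$ preserves tameness. To see this, fix $g_1,\dots,g_m\in Q$. By Yoneda's lemma, $s_m[(g_1,w_1)|\cdots|(g_m,w_m)]$ is a fixed finite $\mathbb ZQ$-combination of bar symbols. These symbols have fixed $Q$-entries, and their $W$-entries are fixed linear combinations of the $w_j$. There are finitely many choices of $(g_1,\dots,g_m)$, and the function recording this choice has bounded complexity.

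Now (6) gives
$$e_mb_i=(\delta b_i)\circ s_m+\delta(p\,b_i\circ s_{m-1}).$$
The first term is tame whenever $(\delta b_i)$ is. Hence $e_m$ kills $H^m\mathcal D(M)$. Together with Step 1, this proves that $H^m\mathcal D(M)=0$. ∎

**Proof of Theorem C(1).** Let $BV$ be the nerve of $V$. Use the standard simplicial Postnikov tower with local coefficients [GJ, Chapter VI]:
$$Y=Y_n\to\cdots\to Y_1=B\pi_1 .$$
Its maps are Kan fibrations, and its $k$-invariants are represented by twisted cocycles $\kappa_m\in Z^{m+1}(Y_{m-1};\pi_m)$. A map $BV\to Y_m$ is a pair $(f,b)$, where $f:BV\to Y_{m-1}$ is simplicial and $b$ is a twisted $m$-cochain with $\delta b=f^*\kappa_m$. Changing $b$ by a coboundary gives a homotopic map.

Thus a map $BV\to Y$ is described by a homomorphism $\rho:V\to\pi_1$ and functions $b_m:V^m\to\pi_m$ for $2\le m\le n$.

Choose a representative of every free homotopy class of maps $B\mathbb F^t\to Y$, for every $t$. We modify these representatives so that each component forms a tame family. Homotopies made at any stage of the tower lift to $Y$.

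After conjugation, the images of the $\rho$ belong to a finite list of subgroups $Q$. The family of all $\rho$ is then tame, because their fibres are affine subspaces of bounded codimension.

Suppose the families $\rho,b_2,\dots,b_{m-1}$ are tame. The value of $f^*\kappa_m$ on a simplex is a fixed function of the values of these components on its faces. The face maps of $BV$ are linear. Hence the family $\delta b_m=f^*\kappa_m$ is tame. Apply Proposition 7.1 for each of the finitely many $Q$. After changing the $b_m$ by coboundaries, they too form a tame family.

We obtain finite sets $\Sigma_m\subset\pi_m$ containing all values of the chosen components, and a common complexity bound $D$. Let $Z(V)$ be the set of all simplicial maps $BV\to Y$ whose components take values in the $\Sigma_m$ and have complexity $\le D$.

This is a presheaf. Taking indicator functions embeds it in
$$\bigoplus_{m=1}^n\operatorname{Pol}_D(V^m)^{\Sigma_m},$$
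so it is finite. By construction, the natural map $Z(V)\to[BV,Y]$ is surjective. Theorem A shows that $V\mapsto[BV,Y]$ is finite. ∎

**Proof of Theorem C(2).** We use Lannes's theorem [L, Théorème 3.1.1] in the following form. If $Y$ is $p$-good and $H^*(Y;\mathbb F)$ has finite type, then
$$[BV,Y_p^\wedge]\cong\mathfrak gH^*Y(V)$$
naturally in $V$. We also use standard facts about $p$-completion from [BK, Chapters II and VI].

Suppose first that $Y$ is nilpotent. Then it is $p$-good, its cohomology has finite type, and the homotopy groups of $Y_p^\wedge$ are the pro-$p$ completions of those of $Y$. The higher ones are finitely generated $\mathbb Z_p$-modules. The fundamental group is the pro-$p$ completion of a finitely generated nilpotent group, so it has finitely many torsion elements. Part (1) applies to $Y_p^\wedge$, and (P1) gives the result.

Suppose instead that $\pi_1Y$ is finite. Let $Y'\to Y$ be the cover corresponding to a Sylow $p$-subgroup $P$, and let $\tilde Y$ be the universal cover. The group $P$ acts nilpotently on the mod $p$ homology of $\tilde Y$. So the Bousfield–Kan fibre lemma gives a fibration
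$$\tilde Y_p^\wedge\to(Y')_p^\wedge\to BP.$$
The space $Y'$ is $p$-good with cohomology of finite type, and part (1) applies to $(Y')_p^\wedge$. Hence $H^*Y'$ is $\mathcal A$-finitely generated up to nilpotents. By transfer, $H^*Y$ is an unstable subalgebra of $H^*Y'$, and Theorem B finishes the proof. ∎

Theorems A and C together give the following detection result.

**Corollary 7.2.** *For $Y$ as in Theorem C(1) and all sufficiently large $t$, two maps $B(\mathbb Z/p)^t\to Y$ are homotopic as soon as their restrictions to each of the $t$ coordinate subgroups of rank $t-1$ are homotopic.*

## References

[BDR] A. Blatter, J. Draisma, F. Rupniewski, *A tensor restriction theorem over finite fields*, arXiv:2211.12319.

[BG] A. Bhattacharyya, S. Gopi, *Lower bounds for constant query affine-invariant LCCs and LTCs*, arXiv:1511.07558.

[BK] A. K. Bousfield, D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.

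[CCS] N. Castellana, J. A. Crespo, J. Scherer, *On the cohomology of highly connected covers of finite Hopf spaces*, Adv. Math. 215 (2007), 250–262.

[CFL] A. Chandra, M. Furst, R. Lipton, *Multi-party protocols*, Proc. 15th ACM STOC (1983).

[G] J. Grodal, *The transcendence degree of the mod $p$ cohomology of finite Postnikov systems*, Fields Inst. Commun. 19 (1998).

[GJ] P. Goerss, J. F. Jardine, *Simplicial homotopy theory*, Birkhäuser, 1999.

[GT] B. Green, T. Tao, *The distribution of polynomials over finite fields, with applications to the Gowers norms*, Contrib. Discrete Math. 4 (2009).

[HJ] A. Hales, R. Jewett, *Regularity and positional games*, Trans. Amer. Math. Soc. 106 (1963).

[HLS] H.-W. Henn, J. Lannes, L. Schwartz, *The categories of unstable modules and unstable algebras over the Steenrod algebra modulo nilpotent objects*, Amer. J. Math. 115 (1993).

[K] N. Kuhn, *Generic representations of the finite general linear groups and the Steenrod algebra I*, Amer. J. Math. 116 (1994).

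[L] J. Lannes, *Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe abélien élémentaire*, Publ. Math. IHÉS 75 (1992), 135–244.

[P] G. Powell, *Finite presheaves and $\mathcal A$-finite generation of unstable algebras mod nilpotents*, arXiv:1707.07468.

[S] L. Schwartz, *Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture*, University of Chicago Press, 1994.

[TZ] T. Tao, T. Ziegler, *The inverse conjecture for the Gowers norm over finite fields in low characteristic*, Ann. Comb. 16 (2012); arXiv:1101.1469.
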